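# Uniformly Strained Inclusions with Nonzero Rotation

Claude

*Autonomous unpublished manuscript*

> The strong Eshelby conjecture says that a connected inclusion in an isotropic elastic solid is an ellipsoid if a single nonzero transformation strain leaves it uniformly strained. The open cases are transformation strains with a double principal value, which are described by one parameter $c$. For $-2<c<0$ the conjecture is known for inclusions that do not rotate. We prove it in this range for rotating inclusions whose tilt is below an explicit bound. The inclusion need not be regular, symmetric, convex or close to an ellipsoid. The proof deforms the Newtonian potential by taking its convex envelopes along parallel lines. The conjecture remains open for larger tilt and for $0<c<1$.

## 1. Introduction

The inclusion problem is one of the basic problems of micromechanics. A bounded region $\Omega$ of an infinite isotropic solid, with Poisson ratio $\nu\in(-1,\frac12)$ and elasticity tensor $\mathsf C$, undergoes a constant transformation strain $\varepsilon^*$. The displacement is the solution of

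$$\operatorname{div}\mathsf C\big(e(u)-\varepsilon^*\chi\big)=0\ \text{ in }\mathbb R^3,\qquad u\to0\ \text{ at infinity}. \tag{1.1}$$

Here $\chi$ is the characteristic function of $\Omega$ and $e(u)$ is the strain. Eshelby [1] found that $e(u)$ is constant in $\Omega$ when $\Omega$ is an ellipsoid, and he conjectured [2] that no other shape has this property.

The *weak* form of the conjecture assumes uniformity for all $\varepsilon^*$. It was proved by Kang and Milton [3] and by Liu [4]. The *strong* form assumes it for one nonzero $\varepsilon^*$. It holds if the principal values of $\varepsilon^*$ are all equal or all different [5]. There remains the case

$$\varepsilon^*=\operatorname{diag}(p,p,q),\qquad p\ne q,\qquad c:=\frac{2(p+\nu q)}{q-p}. \tag{1.2}$$

Constrained versions of this case were treated in [6]. Song proved the conjecture for $c\le-2$ and for $c\ge1$, and Zhang and Cui obtained local results near ellipsoids. We know these two works, and a note of Ma used below, through the account in [7].

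The closest result to ours is due to Mortazavi [7]. He proved the conjecture for $-2<c\le0$ when the inclusion does not rotate, that is, when $\operatorname{curl}u=0$ in $\Omega$. This range contains all volume-preserving strains of the form (1.2). An inclusion that does not rotate has a horizontal plane of symmetry, and this turns the problem into one about an equilibrium measure in $\mathbb R^5$. For rotating inclusions that reduction is not available, and they are left open in [7].

We state the main result at once. Place the centroid of $\Omega$ at the origin and let

$$M=\int_\Omega x\otimes x\,dx .$$

Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $M$, and put $K=\lambda_3/\lambda_1$. The *tilt* $\beta$ is the angle between $e_3$ and $M^{-1}e_3$. A uniformly strained inclusion rotates exactly when $\beta\ne0$ [7, Lemmas 2.1 and 3.2].

**Theorem 1.** *Let $\Omega\subset\mathbb R^3$ be a nonempty bounded connected open set. Suppose that the strain is uniform in $\Omega$ for a transformation strain (1.2) with $-2<c<0$, and that*

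$$21\,K^{3/2}\tan\beta<|c|. \tag{1.3}$$

*Then $\Omega$ is an ellipsoid, up to a set of measure zero.*

The proof is completed in Section 8. Kantorovich's inequality gives $\tan\beta\le(K-1)/(2\sqrt K)$. So (1.3) holds for every orientation of $\Omega$ when $11K(K-1)\le|c|$.

Three comments place the theorem relative to earlier work.

i) It is a partial solution of the rotating case. For each $c\in(-2,0)$ it replaces the two equations $M_{13}=M_{23}=0$ required in [7] by an explicit open condition. It says nothing about larger tilt or about $0\le c<1$.

ii) It is not a local result near ellipsoids. The hypothesis involves only the second moments, and no regularity of the boundary is needed.

iii) The new step is a deformation of the potential that requires no symmetry (Section 5), together with the estimates along it (Sections 6–8). The material of Section 2 and the approach through chords in Section 3 come from [7]; we give proofs for completeness. The Cauchy–Schwarz step in Section 6 is modelled on the monotonicity formula of [7, Section 4].

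Throughout, $x=(x',z)$ with $z=x_3$, and $V=|\Omega|$. The symbol $\langle\cdot\rangle$ denotes the mean value over the unit sphere, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^3)$.

## 2. The Elastic Field of an Inclusion

### 2.1 Reduction to potentials

Let $\Gamma=1/(4\pi|x|)$ and

$$N=\Gamma*\chi,\qquad U=W*\chi,\qquad W=\frac1{4\pi}\Big(\partial_3^2|x|-\frac c{|x|}\Big).$$

Then $\Delta U=2\partial_3^2N+c\chi$. Convolving the body force in (1.1) with Kelvin's matrix, which is

$$\delta_{ij}\Gamma-\frac{\partial_i\partial_j|x|}{16\pi(1-\nu)}$$

divided by the shear modulus, gives

$$u=\frac{q-p}{2(1-\nu)}\big(\nabla U-4(1-\nu)\,\partial_3N\,e_3\big).$$

If the strain is uniform, then $u$ is affine on the connected set $\Omega$. Its curl shows that $\partial_1\partial_3N$ and $\partial_2\partial_3N$ are constant there. Its divergence shows that $\partial_3^2N$ is constant, because $\nu\ne\frac12$. Also $\int_\Omega\partial_3N=0$, since the kernel $\partial_3\Gamma$ is odd. Hence, for some vector $g$,

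$$\partial_3N=-g\cdot x\quad\text{in }\Omega, \tag{2.1}$$

$$U\ \text{ is a polynomial of degree at most two in }\Omega. \tag{2.2}$$

Put $\kappa=g_3$. Then $\kappa V=-\int_\Omega\partial_3^2N=\|\nabla\partial_3N\|^2>0$.

### 2.2 Convexity along the axis

Equation (2.1) implies that

$$N+\tfrac12\kappa z^2\ \text{ is convex on every vertical line.} \tag{2.3}$$

This is Lemma 3.1 of [7], proved by Ma for Lipschitz domains. We recall the argument of [7].

The function $v=\partial_3N+g\cdot x$ is continuous, belongs to $H^1_{\rm loc}$, vanishes in $\Omega$, and satisfies $-\Delta v=\partial_3\chi$. For $h>0$ the difference $v_h=v(\cdot+he_3)-v$ tends to $\kappa h$ at infinity. So its negative part $v_h^-$ has compact support. This negative part equals $v^+$ on $\Omega-he_3$ and equals $v^-(\cdot+he_3)$ on $\Omega$. Testing the equation for $v_h$ with it gives

$$\|\nabla v_h^-\|^2=\int_\Omega\big[\partial_3v^+(x-he_3)-\partial_3v^-(x+he_3)\big]\,dx .$$

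The integral of the right side over $0<h<L$ is

$$-\int_\Omega\big[v^+(x-Le_3)+v^-(x+Le_3)\big]\,dx\le0 .$$

Thus $v_h\ge0$ for almost every $h$, and by continuity for all $h>0$. This is (2.3).

## 3. Chords of the Inclusion

For a unit vector $\theta$ define

$$P(\theta)=\int_0^\infty s\,|\Omega\cap(\Omega+s\theta)|\,ds,\qquad \sigma(\theta)=\theta\cdot M^{-1}\theta,\qquad d(\theta)=1-\tfrac12\sigma(\theta)P(\theta).$$

In polar coordinates, for every bounded function $h$ on the sphere,

$$\int_\Omega\int_\Omega h\Big(\frac{x-y}{|x-y|}\Big)\,\Gamma(x-y)\,dx\,dy=\langle hP\rangle. \tag{3.1}$$

### 3.1 Positivity

We claim that $d\ge0$. Let $F(x)=\int\operatorname{sign}(s)\,\chi(x-s\theta)\,ds$. Consider a line parallel to $\theta$ that meets $\Omega$ in a set of length $\ell$, with arclength $s$. On this set

$$\int F\,ds=0,\qquad \int F^2\,ds=\frac{\ell^3}3,\qquad \int sF\,ds=\frac12\iint|s-s'|\,ds\,ds'\ge\frac{\ell^3}6 .$$

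Integrating over all such lines gives $\int_\Omega F\,x\,dx=P\theta$ and $\int_\Omega F^2\le2P$. Apply the Cauchy–Schwarz inequality to $F$ and $\theta\cdot M^{-1}x$. It gives $(\sigma P)^2\le2\sigma P$, that is, $d\ge0$.

For an ellipsoid the chords are intervals and $F$ is linear. Equality then holds at each step, so $d\equiv0$.

### 3.2 The distance from an ellipsoid

Let $E$ be the centred ellipsoid with $\int_Ex\otimes x\,dx=M$, and put $\mu=V/|E|$. The set $E$ is a sublevel set of $x\cdot M^{-1}x$, and this function has the same integral over $E$ and over $\Omega$. Hence $\mu\le1$, and $\mu=1$ only if $\Omega=E$ up to a null set.

After a linear change of variables, the Riesz rearrangement inequality [8, Theorem 3.7] applies to the kernel $(x\cdot M^{-1}x)^{-1/2}$. It says that the energy of $\Omega$ for this kernel is at most that of $\mu^{1/3}E$. By (3.1) this reads

$$\langle\sigma^{-3/2}(1-d)\rangle\le\mu^{5/3}\langle\sigma^{-3/2}\rangle .$$

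Now $\langle\sigma^{-3/2}\rangle=\sqrt{\det M}$ and $\sigma\ge1/\lambda_3$. Also $1-\mu^{5/2}\le\frac32(1-\mu^{5/3})$. Therefore

$$1-\mu^{5/2}\le\frac32\,\frac{\lambda_3^{3/2}}{\sqrt{\det M}}\,\langle d\rangle. \tag{3.2}$$

In particular, **$\Omega$ is an ellipsoid if $\langle d\rangle=0$.**

### 3.3 The identity for $c$

Put

$$J=\langle(1-3\theta_3^2)\,d\rangle .$$

With $\theta=x/|x|$ and $\Psi=1-c-3\theta_3^2$ we have

$$\nabla W=-\frac{\Psi\theta+2\theta_3e_3}{4\pi|x|^2}.$$

By (2.1) and (2.2),

$$\int_\Omega(M^{-1}x)_3\,\partial_3N=-\kappa,\qquad \int_\Omega M^{-1}x\cdot\nabla U=\Delta U\big|_\Omega=c-2\kappa .$$

Write these as double integrals, symmetrize in the two points, and use (3.1). We obtain

$$\tfrac12\big\langle\theta_3(M^{-1}\theta)_3P\big\rangle=\kappa,\qquad \tfrac12\big\langle\big(\Psi\sigma+2\theta_3(M^{-1}\theta)_3\big)P\big\rangle=2\kappa-c .$$

Hence $\langle\Psi(1-d)\rangle=-c=\langle\Psi\rangle$, that is,

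$$J=c\,\langle d\rangle. \tag{3.3}$$

An identity of this form is the basis of [7, Section 6].

It remains to bound $J$ from below. From now on we use only (2.1) and its consequence (2.3).

## 4. Spherical Averages of the Energy

### 4.1 The angular energy density

Let $\rho$ be a positive measure with compact support and bounded potential $\Gamma*\rho$. Define

$$f(\omega)=\frac1{4\pi^2}\int_{\mathbb R}|\hat\rho(s\omega)|^2\,ds,\qquad|\omega|=1 .$$

Let $\mathcal K$ be an even kernel, homogeneous of degree $-1$ and smooth away from the origin. Its symbol has the form $m(\xi/|\xi|)\,|\xi|^{-2}$, and Plancherel's theorem gives

$$(\rho,\mathcal K*\rho)=\langle mf\rangle .$$

We need four quadratic functionals:

$$\mathcal E=(\rho,\Gamma*\rho)=\langle f\rangle,\qquad H=\langle f\,\omega\otimes\omega\rangle,$$

$$D_{ij}=-\tfrac12\big(\rho,(x_i\partial_j\Gamma)*\rho\big),\qquad T_{ij}=\tfrac12\big(\rho,(x_ix_j\partial_3^2\Gamma)*\rho\big).$$

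The kernel of $H_{ij}$ is $\partial_i\partial_j|x|/(8\pi)$. Therefore

$$D=\tfrac12\mathcal E\,I-H. \tag{4.1}$$

For a bounded density $\rho$ we also have $D_{ij}=-\int x_i\,\rho\,\partial_j(\Gamma*\rho)$.

For $\rho=\chi$, equation (2.1) gives $De_3=Mg$, and (3.1) gives $T=\frac12\langle(3\theta_3^2-1)\,\theta\otimes\theta\,P\rangle$. Thus

$$\kappa=(M^{-1}D)_{33},\qquad J=\operatorname{tr}(M^{-1}T)\qquad(\rho=\chi). \tag{4.2}$$

### 4.2 A pointwise lower bound

Put $M_t=M+tI$ for $t\ge0$. Suppose that $\rho$ has mass $V$, centroid $0$ and second moments $M_t$. Then

$$f(\omega)\ge f^0_t(\omega):=c_0V^{5/2}(\omega\cdot M_t\omega)^{-1/2},\qquad c_0=\frac3{10\sqrt5\,\pi}. \tag{4.3}$$

This is a classical one-dimensional inequality [9]. Its use direction by direction for interaction energies is as in [10].

To prove it, assume that $f(\omega)$ is finite. Then the projection of $\rho$ on the line $\mathbb R\omega$ has a density $A$, and $f=\frac1{2\pi}\int A^2$. Choose $Q(s)=Q_0-Q_1s^2$, with $Q_0,Q_1>0$, so that $Q_+$ has the same mass and second moment as $A$. Then

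$$\int Q_+(A-Q_+)\ge\int Q\,(A-Q_+)=0 .$$

Hence $\int A^2\ge\int Q_+^2=2\pi f^0_t(\omega)$.

Equality holds for uniform ellipsoids. For the ellipsoid $E$ of Section 3.2 one has $c_0|E|^{5/2}=2\sqrt{\det M}$.

### 4.3 Gaussian integrals

Let $\mathcal E^0,H^0,D^0$ be the functions of $t$ obtained by using $f^0_t$ in place of $f$, with $D^0$ defined by (4.1). Up to one common constant, $\mathcal E^0$ and $H^0$ are the integrals of $e^{-\xi\cdot M_t\xi}$ against $|\xi|^{-2}$ and $\xi\otimes\xi\,|\xi|^{-4}$. Insert

$$|\xi|^{-2}=\int_0^\infty e^{-s|\xi|^2}ds,\qquad |\xi|^{-4}=\int_0^\infty s\,e^{-s|\xi|^2}ds .$$

With $\varpi(s)=\frac14c_0V^{5/2}(\det M_s)^{-1/2}$ we find

$$\tfrac12\mathcal E^0=\int_t^\infty\varpi\,ds,\qquad H^0=\int_t^\infty(s-t)M_s^{-1}\varpi\,ds,\qquad D^0=M_t\int_t^\infty M_s^{-1}\varpi\,ds .$$

Define a number $r(t)>0$ and a vector $a(t)\in\mathbb R^2$ by

$$M_t^{-1}e_3=r\,n,\qquad n=(-a,1).$$

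If $M'$ is the upper left $2\times2$ block of $M$, then $a=(M'+tI)^{-1}(M_{13},M_{23})^T$. Consequently

$$|a(t)|\le|a(0)|=\tan\beta,\qquad r'=-(1+|a|^2)\,r^2,\qquad r(0)\le1/\lambda_1. \tag{4.4}$$

Finally, put $k^0(t)=\int_t^\infty r\,\varpi\,ds$. The formulas above give

$$\frac{dH^0_{33}}{dt}=-k^0,\qquad k^0=r\,n\cdot D^0e_3,\qquad 2k^0(0)=r(0)\,\mathcal E^0(0)+\int_0^\infty r'\,\mathcal E^0\,dt. \tag{4.5}$$

## 5. Convex Envelopes of the Potential

For $0<k\le\kappa$, let $N_k+\frac12kz^2$ be the convex envelope of $N+\frac12kz^2$ along each vertical line. Explicitly,

$$N_k(x)=\inf_{s_1,s_2>0}\Big\{\frac{s_2N(x-s_1e_3)+s_1N(x+s_2e_3)}{s_1+s_2}+\frac k2\,s_1s_2\Big\}. \tag{5.1}$$

By (2.3), $N_\kappa=N$. Clearly $0\le N_k\le N$, and $N_k$ is nondecreasing and concave in $k$.

Every function under the infimum is superharmonic and has a Lipschitz constant no larger than that of $N$. Hence $N_k$ is Lipschitz and superharmonic. That convex envelopes of supersolutions are supersolutions is a familiar principle [11].

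By the definition of the envelope,

$$\partial_3^2N_k\ge-k\ \text{ in }\mathbb R^3,\qquad \partial_3^2N_k=-k\ \text{ in the open set }\{N_k<N\}. \tag{5.2}$$

### 5.1 The measures $\rho_k$

Fix $k_0>0$. For $k\ge k_0$ the set $\{N_k<N\}$ lies in a fixed ball. Indeed, $N_k(x)=N(x)$ as soon as

$$N(x+se_3)\ge N(x)+s\,\partial_3N(x)-\tfrac12k_0s^2\quad\text{for all }s .$$

For $|s|$ larger than a constant $s_0$ the right side is negative, whatever $x$ is. For $|s|\le s_0$ the inequality holds when $|x|$ is large, because $\nabla^2N\to0$ at infinity.

Thus $\rho_k=-\Delta N_k$ is a positive measure with compact support, and $N_k=\Gamma*\rho_k$. We have $\rho_k-\chi=\Delta(N-N_k)$, and $N-N_k$ has compact support. So $\rho_k$ has mass $V$, centroid $0$ and second moments $M_t$, where

$$t=t(k)=2\int(N-N_k)\,dx .$$

We attach the index $k$ to the functionals of Section 4 evaluated at $\rho_k$.

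For $|x|<R$ take $s_1=s_2=2R$ in (5.1), and for $|x|\ge R$ use $N_k\le N$. Since $R$ is arbitrary, $\sup N_k\to0$ as $k\to0$. Hence

$$\mathcal E_k\le V\sup N_k\to0,\qquad H_k\to0,\qquad T_k\to0\qquad(k\to0). \tag{5.3}$$

By (4.3) this forces $t(k)\to\infty$.

The function $t(k)$ is convex and nonincreasing, and it vanishes at $\kappa$. It is positive for $k<\kappa$, since $\partial_3^2N=-\kappa$ in $\Omega$. It is also continuous, by (5.4) below. So it is a decreasing bijection of $(0,\kappa]$ onto $[0,\infty)$, and we may use either $k$ or $t$ as the parameter.

### 5.2 Increments

Let $k_0\le l<k\le\kappa$, and put

$$h=k-l,\qquad\varphi=N_k-N_l\ge0,\qquad w=\int\varphi\,dx=\tfrac12\big(t(l)-t(k)\big).$$

Below, $C$ denotes constants that depend on $\Omega$ and $k_0$ only.

The set $\{\varphi>0\}$ is contained in $\{N_l<N\}$. By (5.2), $-\partial_3^2\varphi\le h$ there. Apply this on each vertical interval of $\{\varphi>0\}$. These intervals have bounded length, and $\varphi$ vanishes at their ends. We get

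$$\sup\varphi\le Ch,\qquad w\le Ch,\qquad\|\partial_3\varphi\|^2\le hw. \tag{5.4}$$

Furthermore,

$$\|\nabla\varphi\|^2=\int\varphi\,d(\rho_k-\rho_l)\le Ch,\qquad 0\le\mathcal E_k-\mathcal E_l=\int\varphi\,d(\rho_k+\rho_l)\le Ch. \tag{5.5}$$

### 5.3 An energy bound

Let $L(x)=L_0+b\cdot x$ be an affine function. For a smooth density $\rho$ with compact support, expand $\frac12\iint(L(x)-L(y))^2\,\partial_3^2\Gamma(x-y)\,\rho(x)\rho(y)$. This gives

$$\|\nabla\partial_3\Gamma*(L\rho)\|^2=b\cdot Tb-\int L^2\rho\,\partial_3^2(\Gamma*\rho)\,dx .$$

Apply this to mollifications of $\rho_l$, which inherit the inequality in (5.2). The functional $T$ passes to the limit by dominated convergence on the Fourier side. Therefore

$$\|\nabla\partial_3\Gamma*(L\rho_l)\|^2\le b\cdot T_lb+l\int L^2\,d\rho_l. \tag{5.6}$$

In particular $\nabla\partial_3N_l\in L^2$. The functions $\Phi_i=\partial_3\Gamma*(x_i\rho_l)$ also have gradients in $L^2$.

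It follows that the distributions $x_i\partial_j\partial_3^2N_l$ lie in $H^{-1}_{\rm loc}$. They vanish on $\{\varphi>0\}$, by (5.2). The functions $(\varphi-\epsilon)_+$ have compact support in this open set and converge to $\varphi$ in $H^1$. Hence

$$(\varphi,\partial_3^2N_l)=-lw,\qquad(\varphi,x_i\partial_j\partial_3^2N_l)=0. \tag{5.7}$$

## 6. Evolution of the Quadratic Functionals

We treat the two functionals that we need separately. In both computations $\rho_k-\rho_l=-\Delta\varphi$.

**The functional $H_{33}$.** The Laplacian of its kernel is $\partial_3^2\Gamma$. By (5.7),

$$(H_k-H_l)_{33}=-\big(\varphi,\ 2\partial_3^2N_l+\partial_3^2\varphi\big)=2lw+\|\partial_3\varphi\|^2 .$$

By (5.4) this lies between $2lw$ and $2kw$. Since $2w=t(l)-t(k)$, we conclude that

$$\frac{dH_{33}}{dt}=-k. \tag{6.1}$$

**The functional $T$.** Put

$$\mathcal K_{ij}=x_ix_j\,\partial_3^2\Gamma-2\delta_{i3}\delta_{j3}\Gamma ,$$

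so that $T=\frac12(\rho,\mathcal K*\rho)+\mathcal E\,e_3\otimes e_3$. The symbol of $\mathcal K_{ij}$ is

$$\partial_i\partial_j\frac{\xi_3^2}{|\xi|^2}-\frac{2\delta_{i3}\delta_{j3}}{|\xi|^2},$$

and this is bounded by $C|\xi_3|\,|\xi|^{-3}$. By (5.4) and (5.5),

$$|(\Delta\varphi,\mathcal K*\Delta\varphi)|\le C\,\|\partial_3\varphi\|\,\|\nabla\varphi\|\le Ch^{3/2}.$$

Next, $x_ix_j\partial_3^2\delta=2\delta_{i3}\delta_{j3}\delta$. So, as distributions,

$$\Delta\mathcal K_{ij}=2\delta_{ij}\partial_3^2\Gamma+2x_i\partial_j\partial_3^2\Gamma+2x_j\partial_i\partial_3^2\Gamma .$$

We also have

$$(x_i\partial_j\partial_3^2\Gamma)*\rho_l=x_i\partial_j\partial_3^2N_l-\partial_j\partial_3\Phi_i .$$

Expand the quadratic form about $\rho_l$ and use (5.7). The result is

$$(T_k-T_l)_{ij}=(\mathcal E_k-\mathcal E_l)\,\delta_{i3}\delta_{j3}+2lw\,\delta_{ij}-2\int\partial_3\varphi\,(\partial_j\Phi_i+\partial_i\Phi_j)\,dx+O(h^{3/2}). \tag{6.2}$$

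In particular $T_k-T_l=O(h)$.

Now let $J_k=\operatorname{tr}(M_{t(k)}^{-1}T_k)$. By (4.2), $J_\kappa=J$, and by (5.3), $J_k\to0$ as $k\to0$. Write $\Lambda=M_{t(l)}^{-1}$. Then

$$M_{t(k)}^{-1}=\Lambda+2w\Lambda^2+O(h^2),$$

and (6.2) gives

$$J_k-J_l=\Lambda_{33}(\mathcal E_k-\mathcal E_l)+2w\big[l\operatorname{tr}\Lambda+\operatorname{tr}(\Lambda^2T_l)\big]-4\int\partial_3\varphi\,\operatorname{div}(\Lambda\Phi)\,dx+O(h^{3/2}).$$

Sum (5.6) over the three functions $L=(\Lambda x)_j$. It shows that the square bracket is at least $G^2$, where $G=\|\nabla(\Lambda\Phi)\|$. Plancherel's theorem gives $\|\operatorname{div}(\Lambda\Phi)\|\le G$. By (5.4), the two middle terms together are at least

$$2wG^2-4\sqrt{hw}\,G\ge-2h .$$

Therefore

$$J_k-J_l\ge r(t(l))\,(\mathcal E_k-\mathcal E_l)-2h-Ch^{3/2}.$$

Sum this over a partition of $[k_0,\kappa]$ and let the mesh tend to zero. Then let $k_0\to0$ and integrate by parts in $t$. We obtain

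$$J\ge\int_0^\kappa r\,d\mathcal E_k-2\kappa=r(0)\,\mathcal E(0)+\int_0^\infty r'\,\mathcal E\,dt-2\kappa. \tag{6.3}$$

In the last expression $\mathcal E$ is regarded as a function of $t$.

## 7. The Oblique Reflection

To use (6.3) we must relate $\mathcal E$ to $k$ at each time. The following inequality does this. For $t=0$ and $a=0$ it is the reflection argument of Ma and of [7, Lemma 3.2].

Fix $t$ and the corresponding $k$. Define

$$Sx=x-2(n\cdot x)\,e_3 .$$

This linear involution preserves every vertical line. Since $M_tn=e_3/r$, we have

$$SM_tS^T=M_t,\qquad\int(n\cdot x)\,z\,d\rho_k=\frac1r .$$

The operator norm of $S$ is $|a|+\sqrt{1+|a|^2}$.

Let $\rho^\epsilon$ be a mollification of $\rho_k$, with potential $N^\epsilon$. The function $N^\epsilon+\frac12kz^2$ is convex in $z$, so

$$N^\epsilon(Sx)+\tfrac k2(Sx)_3^2\ \ge\ N^\epsilon(x)+\tfrac k2z^2-2(n\cdot x)\big(\partial_3N^\epsilon(x)+kz\big).$$

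Integrate this against $\rho^\epsilon$. The first term gives the mutual energy of $\rho^\epsilon$ and its image under $S$. It is at most the mean of their two energies. The energy of the image of $\rho_k$ is $\langle f\,|S^T\omega|^{-2}\rangle$. As $\epsilon\to0$ the terms $(Sx)_3^2$ and $z^2$ cancel, and we get

$$\frac kr\ \ge\ n\cdot De_3+\tfrac14\big\langle f\,(1-|S^T\omega|^{-2})\big\rangle. \tag{7.1}$$

If $f$ and $k$ are replaced by $f^0_t$ and $k^0$, then (7.1) becomes an equality. Indeed, $k^0/r=n\cdot D^0e_3$ by (4.5). The last term vanishes because $S^T$ preserves both Lebesgue measure and the Gaussian $e^{-\xi\cdot M_t\xi}$ of Section 4.3.

We now subtract this equality from (7.1). By (4.3) the excess $\eta=f-f^0_t$ is nonnegative. Introduce the functions of $t$

$$X=\tfrac12\langle\eta\rangle,\qquad Y=\langle\eta\,\omega_3^2\rangle,\qquad Z=\langle\eta\,\omega_3\,\omega'\rangle .$$

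They satisfy

$$0\le Y\le2X,\qquad|Z|\le X. \tag{7.2}$$

By (4.1), (4.5) and (6.1),

$$n\cdot(D-D^0)e_3=X-Y+a\cdot Z,\qquad Y'=-(k-k^0). \tag{7.3}$$

Assume from now on that

$$\tau:=\tan\beta\le\tfrac1{10}.$$

Since $S$ is an involution, (4.4) gives

$$|S^T\omega|^{-2}\le1+2\tau\big(\tau+\sqrt{1+\tau^2}\big)\le1+2.4\,\tau .$$

Hence $\frac14\langle\eta\,(1-|S^T\omega|^{-2})\rangle\ge-1.2\,\tau X$. Also $a\cdot Z\ge-\tau X$. So (7.1) and (7.3) yield

$$-\frac{Y'}r\ \ge\ (1-2.2\,\tau)X-Y .$$

Multiply by $r^2$, and use $r'\le-r^2$ and $Y\ge0$. This gives

$$(1-2.2\,\tau)\,r^2X\le-(rY)' .$$

Integrating, and using (4.4) once more, we arrive at

$$\int_0^\infty|r'|\,X\,dt\le\frac{1+\tau^2}{1-2.2\,\tau}\;r(0)Y(0)\le(1+3\tau)\,r(0)Y(0). \tag{7.4}$$

## 8. The Lower Bound for $J$

We now combine the estimates. In this section $r$, $a$, $X$, $Y$ and $Z$ are evaluated at $t=0$, except under an integral sign.

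**The contribution of the deformation.** Subtract the last identity of (4.5) from (6.3). We obtain

$$\tfrac12J\ \ge\ rX-\int_0^\infty|r'|\,X\,dt-\big(\kappa-k^0(0)\big).$$

By (4.2), (4.5) and (7.3),

$$\kappa-k^0(0)=r\,(X-Y+a\cdot Z).$$

Now insert (7.4) and then (7.2). The terms of order zero in $\tau$ cancel, and

$$\tfrac12J\ \ge\ -r\,(a\cdot Z+3\tau Y)\ \ge\ -7\tau\,rX. \tag{8.1}$$

**The initial excess.** Let $\mathcal E_E$ be the Newtonian energy of the ellipsoid $E$. Since $d\ge0$ for $\Omega$ and $d=0$ for $E$, formula (3.1) gives

$$\mathcal E(0)=\langle P\rangle\le\langle2/\sigma\rangle=\mathcal E_E .$$

By Section 4.2,

$$\mathcal E^0(0)=\mu^{5/2}\mathcal E_E,\qquad \mathcal E_E=2\sqrt{\det M}\,\big\langle(\omega\cdot M\omega)^{-1/2}\big\rangle\le2\sqrt{\frac{\det M}{\lambda_1}} .$$

Thus $X\le(1-\mu^{5/2})\sqrt{\det M/\lambda_1}$. With (3.2) and (4.4) this gives

$$rX\le\tfrac32K^{3/2}\langle d\rangle. \tag{8.2}$$

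**Result.** By (8.1) and (8.2), every bounded open set that satisfies (2.1) and has $\tan\beta\le\frac1{10}$ obeys

$$J\ \ge\ -21\,K^{3/2}\tan\beta\;\langle d\rangle. \tag{8.3}$$

Under the hypotheses of Theorem 1 we have $\tan\beta<2/21<1/10$, so (8.3) applies. By (3.3), $J=-|c|\,\langle d\rangle$. Therefore

$$\big(|c|-21K^{3/2}\tan\beta\big)\,\langle d\rangle\le0 .$$

The first factor is positive by (1.3). Hence $\langle d\rangle=0$, and by Section 3.2 the set $\Omega$ coincides with the ellipsoid $E$ up to a null set. This proves Theorem 1. $\square$

## 9. Concluding Remarks

We have proved the strong Eshelby conjecture for $-2<c<0$ for all inclusions that satisfy (1.3), whether they rotate or not. The main estimate is (8.3). It uses only the condition that one derivative of the Newtonian potential is affine in the inclusion. For $\beta=0$ it reduces to the inequality $J\ge0$ of [7], which we have thus obtained without passing to five dimensions.

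The restriction on the tilt enters in Section 7, where the oblique reflection $S$ is compared with an isometry. The error is absorbed by the term $|c|\langle d\rangle$, so the admissible tilt tends to zero with $c$. We have not tried to optimize the constant in (1.3).

Three cases of the conjecture remain open: inclusions with $-2<c<0$ that violate (1.3), rotating inclusions with $c=0$, and the range $0<c<1$.
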